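\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\Gamma_{\mathrm{rat}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Determinantal processes in $\C^d$ with spectral gaps]{Fluctuations of toric determinantal processes in $\C^d$ with spectral gaps}
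\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determinantal point process on $\C^d$, $d\ge2$, formed by the polynomials of degree at most $n$ with weight $e^{-nQ}$. Berman found the limiting variance of linear statistics supported in the bulk, and left the behaviour at the boundary of the droplet as an open problem.

We solve the variance problem for torus-invariant $Q$. The potential need only be continuous, it may have hard edges, and the droplet may have any number of gaps. Only outposts are excluded, and these are shown to be non-generic. For every bounded $C^1$ test function $f$, invariant or not,
\[
\Var\sum_k f(z^{(k)})=n^{d-1}\big(\cB(f)+\cE(f)+\cG(f)+\Theta_n(f)+o(1)\big),
\]
where $\cB,\cE,\cG$ are explicit Dirichlet forms attached to the bulk, the edge and the gaps.

The bounded term $\Theta_n$ is built from Heine distributions. In the plane every gap produces such a term. For $d\ge 2$ only gaps that open in a rational direction do. As a consequence, almost every smooth invariant potential obeys a central limit theorem with variance $\cB+\cE+\cG$, whatever the topology of its droplet. Examples show that the variance may oscillate for the remaining potentials.
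\end{abstract}

\maketitle

\section{Introduction}

\subsection{Potential-theoretic setup}\label{setup}
We first introduce the objects that enter the statements. Background on weighted pluripotential theory can be found in \cite{Be1}.

Fix $d\ge2$ and write the coordinates of $z\in\C^d$ as $z_j=\sqrt{t_j}\,e^{i\theta_j}$. The \emph{potential} is a function $Q(z)=q(t)$, where $q:[0,\infty)^d\to\R\cup\{+\infty\}$.

\emph{Throughout, the set $T=\{q<\infty\}$ is nonempty and is the closure of its interior, $q$ is continuous on $T$, and $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$.}

Let $P=\{\tau\in[0,\infty)^d:\sum\tau_j\le1\}$, with interior $P^\circ$ and outer unit normal $\nn$. We write $\cH$ for $(d-1)$-dimensional Hausdorff measure. With logarithms taken coordinatewise and $0\log0=0$, put
\[
g_\tau(t)=q(t)-\tau\cdot\log t,\qquad \Phi(\tau)=-\min_Tg_\tau .
\]
The minimizers of $g_\tau$ are called \emph{peaks}, and $M(\tau)$ is the set of them. If there is only one, we denote it by $t(\tau)$. The function $\Phi$ is convex, and for $\tau\in P^\circ$ each peak $t$ gives a subgradient $\log t$. Hence almost every $\tau$ has a single peak. The equilibrium measure is the image of $d\tau\,d\theta$ under $(\tau,\theta)\mapsto\sqrt{t(\tau)}\,e^{i\theta}$, and its support is the \emph{droplet}.

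We single out the sets
\[
D=\{\tau\in P^\circ:\#M(\tau)=1\},\qquad \Gamma=\{\tau\in P^\circ:\#M(\tau)=2\}.
\]
We call $\Gamma$ the \emph{wall}. For $\tau\in\Gamma$ we write
\[
M(\tau)=\{t^-,t^+\},\qquad v=v(\tau)=\log t^+-\log t^- .
\]
When $\tau$ crosses the wall, the peak jumps from $t^-$ to $t^+$ over a \emph{spectral gap}.

The subgroup $\{\gamma\cdot v:\gamma\in\Z^d\}$ of $\R$ is either dense, or equal to $\lambda\Z$ for some $\lambda=\lambda(\tau)>0$. The second case occurs exactly when $v$ is parallel to an integer vector. We then call $\tau$ \emph{rational}, and we denote the set of rational points of the wall by $\Gr$.

\begin{defn}
The potential has \emph{no outposts} if $\cH$-almost every $\tau\in P^\circ$ has at most two peaks and $\cH$-almost every $\tau\in\partial P$ has exactly one.
\end{defn}

The terminology follows \cite{ACC}, where $d=1$ and an additional peak is a circle of the coincidence set lying outside the droplet.

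\subsection{Determinantal ensembles}
Let $A_n=nP\cap\Z^d$ and $N=\#A_n$, and let $dA$ be Lebesgue measure on $\C^d$ divided by $\pi^d$. For large $n$ we consider random points $z^{(1)},\dots,z^{(N)}\in\C^d$ with law
\[
\frac1{Z_n}\Big|\det\big((z^{(k)})^\alpha\big)_{k\le N,\,\alpha\in A_n}\Big|^2\prod_{k=1}^Ne^{-nQ(z^{(k)})}\,dA(z^{(k)}).
\]
For $d=1$ this would be the random normal matrix model. Given a bounded function $f$, set
\[
\fluct_nf=\sum_kf(z^{(k)})-\E\sum_kf(z^{(k)}),\qquad \Var_nf=\E|\fluct_nf|^2 .
\]

For $C^{1,1}$ potentials, with or without symmetry, Berman \cite[Theorem 1.5]{Be2} proved that $n^{1-d}\Var_nf$ converges to a Dirichlet integral if $f$ is Lipschitz and supported in the bulk. For general $f$ he obtained that integral as a lower bound. He left the boundary behaviour in higher dimensions as an open problem, and pointed to the unknown regularity of the droplet as an obstacle \cite[Section 1]{Be2}. We determine the variance of all $C^1$ statistics in the torus-invariant case, with no assumption on the regularity or the topology of the droplet.

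\subsubsection{Geometric functionals}
Let $f\in C^1(\C^d)$ be real. We write $\hat f_m(t)$, $m\in\Z^d$, for the Fourier coefficients of $\theta\mapsto f(\sqrt t\,e^{i\theta})$, and $\langle\cdot,\cdot\rangle_t$ for the $L^2$ inner product on this torus with respect to Haar probability measure.

\begin{enumerate}[label=(\Roman*)]
\item The \emph{bulk term}. The distributional Hessian $(\Phi_{ij})$ is a positive semidefinite matrix of measures on $P^\circ$. Put
\[
\cB(f)=\int_D\sum_{i,j}\big\langle\bar z_i\bar\partial_if,\ \bar z_j\bar\partial_jf\big\rangle_{t(\tau)}\,\Phi_{ij}(d\tau).
\]
\item The \emph{edge term}:
\[
\cE(f)=\frac12\int_{\partial P}\sum_m|m\cdot\nn|\,|\hat f_m(t(\tau))|^2\,d\cH(\tau).
\]
\item The \emph{gap term}. With $\ell=m\cdot v$, and with $\ell/(e^\ell-1)=1$ when $\ell=0$,
\[
\cG(f)=\int_\Gamma\sum_m\frac{\ell}{e^\ell-1}\,\big|\hat f_m(t^+)-e^{\ell/2}\hat f_m(t^-)\big|^2\,\frac{d\cH}{|v|}.
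\]
Each summand is unchanged if the labels $\pm$ are exchanged. We set
\[
\sigma^2(f)=\cB(f)+\cE(f)+\cG(f).
\]
\item The \emph{lattice factor}. Let $L(s)=e^s/(1+e^s)$ and
\begin{equation}\label{theta}
\vartheta(\lambda,\xi)=\lambda\sum_{j\in\Z}L'(\xi+j\lambda)
=1+2\sum_{l\ge1}\frac{2\pi^2l/\lambda}{\sinh(2\pi^2l/\lambda)}\cos\frac{2\pi l\xi}\lambda .
\end{equation}
The second form comes from Poisson summation. As a function of $\xi$, it is even, $\lambda$-periodic, non-constant and of mean $1$.
\item The \emph{displacement term}. Given a measurable \emph{phase} $\xi_n:\Gr\to\R$,
\[
\Theta_n(f)=\int_{\Gr}\big(\vartheta(\lambda,\xi_n)-1\big)\sum_{m:\,m\cdot v=0}\big|\hat f_m(t^+)-\hat f_m(t^-)\big|^2\,\frac{d\cH}{|v|}.
\]
\end{enumerate}

\begin{rem}
Where $Q$ is smooth and strictly plurisubharmonic, $(\Phi_{ij})$ is the inverse of the Hessian of $x\mapsto q(e^x)$, and (I) is Berman's Dirichlet integral. Pairing $m$ with $-m$ shows that the sum in (III) is the minimum of
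\[
\int_0^1\!\int\Big(|\partial_yF|^2+\tfrac14|v\cdot\nabla_\theta F|^2\Big)\frac{d\theta}{(2\pi)^d}\,dy
\]
over all $F(y,\theta)$ that agree with $f$ on the tori $t^-$ and $t^+$ at $y=0$ and $y=1$. So $\cG$ is the energy of the harmonic extension of $f$ along the complex curves that cross the gap in the direction $v$. These curves are annuli if $\tau$ is rational, and infinite strips otherwise.
\end{rem}

\subsection{The main result}

\begin{thm}\label{main}
Suppose that $Q$ has no outposts. There are phases $\xi_n$, depending only on $Q$ and $n$, with the following property. For every bounded real $f\in C^1(\C^d)$, the number $\sigma^2(f)$ is finite, the sequence $\Theta_n(f)$ is bounded, and
\begin{equation}\label{exp}
n^{1-d}\Var_nf=\sigma^2(f)+\Theta_n(f)+o(1),\qquad n\to\infty .
\end{equation}
At every $\tau\in\Gr$ such that $Q$ is $C^2$ and strictly plurisubharmonic near the tori $t^\pm$, one can take
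\begin{equation}\label{phase}
\xi_n(\tau)=-n\,v\cdot\tau+\frac12\sum_jv_j+\frac12\log\frac{\det(\partial_i\bar\partial_jQ)|_{t^-}}{\det(\partial_i\bar\partial_jQ)|_{t^+}} .
\end{equation}
\end{thm}

\subsubsection{Fluctuations}

\begin{cor}\label{clt}
Under the assumptions of Theorem \ref{main}, for each $y\in\R$,
\[
\E\exp\big(iy\,n^{-(d-1)/2}\fluct_nf\big)=\exp\Big(-\frac{y^2}2\big(\sigma^2(f)+\Theta_n(f)\big)\Big)+o(1).
\]
In particular, if $\cH(\Gr)=0$, then $n^{-(d-1)/2}\fluct_nf$ converges in distribution to the normal law $N(0,\sigma^2(f))$.
\end{cor}

The hypotheses are generic. Let $\cU$ be the set of polynomials in $t$ of degree at most $3$ all of whose coefficients are positive, equipped with Lebesgue measure.

\begin{thm}\label{generic}
For every potential $Q$ and almost every $u\in\cU$, the potential $Q+u(t)$ has no outposts. If $Q\in C^\infty(\C^d)$, then for almost every $u$ it also satisfies $\cH(\Gr)=0$. For such $u$ the central limit theorem with variance $\sigma^2(f)$ holds for all bounded real $f\in C^1(\C^d)$.
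\end{thm}

The second assertion has no planar counterpart, since for $d=1$ every point of the wall is rational.

\subsubsection{Probabilistic interpretation}
The Heine distribution $\mathrm{He}(a,\varrho)$ is the law of a sum of independent Bernoulli variables with odds $a\varrho^j$, $j\ge0$. A Bernoulli variable with odds $e^s$ has variance $L'(s)$. Therefore
\[
\vartheta(\lambda,\xi)=\lambda\Var(X^+-X^-),\qquad X^+\sim\mathrm{He}(e^{\xi},e^{-\lambda}),\quad X^-\sim\mathrm{He}(e^{-\xi-\lambda},e^{-\lambda}),
\]
with $X^\pm$ independent. These are the two displacements across a planar gap found in \cite[Corollary 1.3]{ACC}.

The mechanism is as follows. A monomial $z^\alpha$ with $\alpha/n$ near the wall divides its mass between the two sides of the gap. Replacing $\alpha$ by $\alpha+\gamma$ adds approximately $\gamma\cdot v$ to the logarithm of the odds. If $\tau$ is rational, the log-odds form an arithmetic progression, as they do in the plane. Otherwise they equidistribute, and $\vartheta$ is replaced by its mean.

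\subsection{An example}
Take $v\in(0,\infty)^d$ and $0<b<\max v_j$, and let
\[
Q(z)=\min\Big\{|z|^2,\ b+\sum_je^{-v_j}|z_j|^2\Big\}.
\]
The peak is $t_j=\tau_j$ if $v\cdot\tau\le b$, and $t_j=e^{v_j}\tau_j$ if $v\cdot\tau\ge b$. Thus $\Gamma=P^\circ\cap\{v\cdot\tau=b\}$ and there are no outposts. Since $e^y>1+y$ for $y\neq0$, the two expressions in the minimum differ at every point of the droplet. Hence the droplet has two components, and the crease of $Q$ lies outside it and may be smoothed.

Let $f$ be invariant, equal to $0$ near the first component and to $1$ near the second. Then $\fluct_nf$ is essentially the centred number of points in the second component. Theorem \ref{main} gives
\[
n^{1-d}\Var_nf=o(1)+\frac{\cH(\Gamma)}{|v|}\times
\begin{cases}1&\text{if $v$ is not parallel to an integer vector},\\
\vartheta(\lambda,nb)&\text{if $\{\gamma\cdot v:\gamma\in\Z^d\}=\lambda\Z$}.\end{cases}
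\]
In the second case, if $b/\lambda$ is irrational, the limit points fill an interval. If $b/\lambda$ is an integer, the limit exists but exceeds $\sigma^2(f)$, by \eqref{theta}. So the condition $\cH(\Gr)=0$ in Corollary \ref{clt} cannot be omitted.

\subsection{Comments and related work}
In the plane, the boundary contribution to the variance was found by Rider and Vir\'ag \cite{RV} for the Ginibre ensemble, and by Ameur, Hedenmalm and Makarov \cite{AHM} for connected droplets. Oscillations caused by gaps were established by Pastur \cite{Pa} for Hermitian matrices. For normal matrices they are due to Ameur, Charlier and Cronvall \cite{ACC0,ACC}; see also \cite{AC} for a class of non-radial ring-shaped gaps.

The idea of the present paper comes from \cite{ACC}, which builds on \cite{BKS}. One reduces to the norms of monomials, and observes that near a critical index two peaks compete with geometrically varying odds \cite[Lemma 3.3]{ACC}. We add three things to this scheme. An exact telescoping identity replaces the Laplace and Euler--Maclaurin expansions, so that smoothness is not needed. All Fourier modes of $f$ are treated. Finally, the odds are averaged along the wall, which is where arithmetic enters.

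For $d\ge2$, Berman \cite[Corollary 1.6]{Be2} deduced from Soshnikov's theorem \cite{So} that linear statistics are asymptotically normal after division by their standard deviation. The new content of Corollary \ref{clt} is the value of that standard deviation. The closest earlier result on it is due to Ioos \cite{Io}. For partial Bergman kernels of a circle action on a prequantized K\"ahler manifold, he obtains a bulk $H^1$ term plus a boundary $H^{1/2}$ term. The curvature there is positive everywhere, so the gaps studied here do not occur. Local edge kernels in $\C^d$ are obtained by Molag \cite{Mo} for tensorized and for rotationally symmetric weights. We know of no earlier variance asymptotics for $d\ge2$ in the presence of gaps.

The term $\cE$ has the form familiar from Linnik's multidimensional Szeg\H o theorem \cite{Li}. The contrast between rational and irrational directions recalls the role of closed orbits in Weyl's law \cite{DG}, and the edge modes of four-dimensional Hall droplets \cite{EOS}.

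We do not treat potentials without torus symmetry, for which gaps remain an open problem. Nor do we treat outposts, which contribute further terms already for $d=1$ \cite{ACC}.

\subsection{Plan of this paper}
Section \ref{prel} expresses the variance as a sum over monomials and gives the basic estimates. Section \ref{bulk} evaluates the contributions of the edge and the bulk, and Section \ref{gaps} that of the wall. Theorem \ref{main} and Corollary \ref{clt} are proved in Section \ref{proof}, and Theorem \ref{generic} in Section \ref{gen}.

\section{Preliminaries}\label{prel}

For a multi-index $\alpha$ let
\[
h(\alpha)=\int_Tt^\alpha e^{-nq(t)}\,dt,\qquad d\nu_\alpha=h(\alpha)^{-1}t^\alpha e^{-nq(t)}\mathbf 1_T\,dt .
\]
We write $\E_\alpha$, $\Var_\alpha$, $\Cov_\alpha$ for moments under $\nu_\alpha$, and suppress the dependence on $n$. The functions $\psi_\alpha=z^\alpha/\sqrt{h(\alpha)}$ are orthonormal in $L^2(e^{-nQ}dA)$. The ensemble is the determinantal process of the orthogonal projection $\Pi$ onto the span of $\{\psi_\alpha:\alpha\in A_n\}$.

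\subsection{Reduction to a compact set}
Put $|t|=\sum t_j$. By the growth condition there is $\eps>0$ such that $g_\tau(t)\ge\eps\log|t|$ for all $\tau\in P$ and all large $|t|$. Integration over a fixed ball in $\Int T$ gives $h(\alpha)\ge e^{-Cn}$ for $\alpha\in A_n$. So if $R$ is large, all peaks with $\tau\in P$ satisfy $|t|<R$, and $\nu_\alpha(|t|\ge R)\le e^{-n}$ for all $\alpha\in A_n$ and large $n$.

Replace $T$ by the closure of $\Int T\cap\{|t|<R\}$. This conditions the ensemble on an event of probability at least $1-Ne^{-n}$. It changes neither $\Phi$ and $M$ on $P$ nor the assertions of Theorem \ref{main} and Corollary \ref{clt}.

Until Section \ref{gen} we therefore assume that $T$ is compact. Then $h(\alpha)$ is defined for all $\alpha\in\Z_+^d$, and $\Phi$ and $M$ are defined on $[0,\infty)^d$. We fix a closed ball $\BB\subset\C^d$, centred at $0$, that contains $\{Q<\infty\}$, and write $\|\nabla f\|=\sup_{\BB}|\nabla f|$.

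\subsection{The sum formula for the variance}
Let $K$ be the kernel of $\Pi$. For bounded complex $f$ we have the standard formulas
\[
\Var_nf=\sum_{\alpha\in A_n}\|(1-\Pi)f\psi_\alpha\|^2
=\frac12\iint|f(z)-f(z')|^2|K(z,z')|^2e^{-nQ(z)-nQ(z')}\,dA\,dA .
\]
The second shows that $\Var_nf\le C\|\nabla f\|^2\sum_j\Var_nz_j$. In the first, $(1-\Pi)z_j\psi_\alpha=0$ unless $|\alpha|=n$. Hence
\begin{equation}\label{apriori}
n^{1-d}\Var_nf\le C\|\nabla f\|^2 .
\end{equation}

A polynomial in $z,\bar z$ has \emph{frequency} $m$ if it is a linear combination of monomials $z^a\bar z^b$ with $a-b=m$. It can then be written $f=z^mG(t)$ with $G$ a polynomial, and $\hat f_m=t^{m/2}G$.

\begin{lem}\label{sum}
The variance of a polynomial is the sum of the variances of its components of fixed frequency. If $f=z^mG(t)$ has frequency $m$, then
\begin{equation}\label{split}
\Var_nf=\sum_{\alpha\in A_n,\ \alpha+m\notin A_n}\E_\alpha|\hat f_m|^2+\sum_{\beta\in A_n,\ \beta-m\in A_n}V(\beta),
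\end{equation}
where
\[
V(\beta)=\|(1-\Pi)f\psi_{\beta-m}\|^2=\frac{h(\beta)}{h(\beta-m)}\Var_\beta G .
\]
\end{lem}

\begin{proof}
If $f$ has frequency $m$, then $f\psi_\alpha$ depends on $\theta$ through the factor $e^{i(\alpha+m)\cdot\theta}$, and so does $\Pi f\psi_\alpha$. This gives the first claim. It also shows that $\Pi f\psi_\alpha=0$ if $\alpha+m\notin A_n$. If $\beta=\alpha+m\in A_n$, then $f\psi_\alpha=\sqrt{h(\beta)/h(\alpha)}\,G\psi_\beta$ and $\Pi(G\psi_\beta)=(\E_\beta G)\psi_\beta$.
\end{proof}

\subsection{The Laplace method}
Apart from the computation of \eqref{phase}, we need only the crudest form.

\begin{lem}\label{laplace}
Let $\tau\in[0,\infty)^d$ and let $U$ be an open neighbourhood of $M(\tau)$. There are $c>0$ and a neighbourhood $O$ of $\tau$ such that $M(\tilde\tau)\subset U$ for $\tilde\tau\in O$, and $\nu_\alpha(T\setminus U)\le e^{-cn}$ for $\alpha/n\in O$ and large $n$. Moreover, $n^{-1}\log h(\alpha)\to\Phi(\tau)$ when $\alpha/n\to\tau$.
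\end{lem}

\begin{proof}
The function $e^{-g_\tau(t)}$ is upper semicontinuous in $(\tau,t)$ and continuous in $t$. It is jointly continuous where $t\in\Int T$. Let $\eta>0$ be small. Since $\Int T$ is dense in $T$, there is a closed ball in $\Int T$ on which $g_{\tilde\tau}<-\Phi(\tau)+\eta$ for all $\tilde\tau$ near $\tau$. By semicontinuity and compactness, for $\tilde\tau$ near $\tau$ we also have $g_{\tilde\tau}>-\Phi(\tau)-\eta$ on $T$ and $g_{\tilde\tau}>-\Phi(\tau)+3\eta$ on $T\setminus U$. All assertions follow, since $h(\alpha)=\int_Te^{-ng_{\alpha/n}}dt$.
\end{proof}

In particular, if $\tau$ has a single peak and $\alpha/n\to\tau$, then $\nu_\alpha$ converges to the point mass at $t(\tau)$. Also, $t(\tau)$ is continuous on its domain.

\subsection{A telescoping identity}
Let $e_1,\dots,e_d$ be the standard basis and put
\[
r_j(\alpha)=\E_\alpha t_j=\frac{h(\alpha+e_j)}{h(\alpha)},\qquad w(\alpha)=\sum_j\big(r_j(\alpha+e_j)-r_j(\alpha)\big).
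\]
Since $\E_\alpha t_it_j=r_i(\alpha)r_j(\alpha+e_i)$,
\begin{equation}\label{cov}
\Cov_\alpha(t_i,t_j)=r_i(\alpha)\big(r_j(\alpha+e_i)-r_j(\alpha)\big).
\end{equation}
Thus each term of $w(\alpha)$ is nonnegative, and for every polynomial $G$,
\begin{equation}\label{covw}
|\Cov_\alpha(t_i,t_j)|\le Cw(\alpha),\qquad \Var_\alpha G\le C_Gw(\alpha).
\end{equation}
Define the measures
\[
\Lambda_n=n^{1-d}\sum_{\alpha\in\Z_+^d}w(\alpha)\,\delta_{\alpha/n}.
\]

\begin{lem}\label{thin}
The measures $\Lambda_n$ are locally uniformly bounded. Let $\Lambda$ be a vague limit of a subsequence and let $Z\subset[0,\infty)^d$ be a Borel set. If $\cH(Z)<\infty$ and $\cH$-almost every point of $Z$ has a single peak, then $\Lambda(Z)=0$. In particular this holds if $\cH(Z)=0$.
\end{lem}

\begin{proof}
Let $B$ be an open cube with centre $\tau$ and side $\eta$. At most $(\eta n+1)^{d-1}$ lattice lines parallel to $e_j$ meet $nB$. On each of them, the $j$th term of $w$ telescopes to a difference of two values of $r_j$. As $r_j$ is bounded, we get local boundedness and $\Lambda(B)\le C\eta^{d-1}$. If $\tau$ has a single peak, both values are close to $t_j(\tau)$ by Lemma \ref{laplace}. Then $\Lambda(B)=o(\eta^{d-1})$ as $\eta\to0$.

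Now use the density theorem \cite[Theorem 2.56]{AFP}: if $\limsup_{\eta\to0}\eta^{1-d}\Lambda(B)\le\kappa$ at every point of a Borel set $Z'$, then $\Lambda(Z')\le C_d\,\kappa\,\cH(Z')$. Apply it with $\kappa=C$ to the exceptional null subset of $Z$, and with arbitrarily small $\kappa$ to the rest.
\end{proof}

\section{The edge and the bulk}\label{bulk}

In this section and the next, $Q$ has no outposts and $f=z^mG(t)$ is a fixed polynomial of frequency $m$. We begin with the first sum in \eqref{split}.

\begin{lem}\label{edge}
As $n\to\infty$,
\[
n^{1-d}\sum_{\alpha\in A_n,\ \alpha+m\notin A_n}\E_\alpha|\hat f_m|^2\to\int_{\partial P}(m\cdot\nn)_+\,|\hat f_m(t(\tau))|^2\,d\cH .
\]
\end{lem}

\begin{proof}
Up to $O(n^{d-2})$ points, the indices fill $(\sum m_j)_+$ lattice layers along the facet $\sum\tau_j=1$ and $(-m_j)_+$ layers along the facet $\tau_j=0$. So the measures $n^{1-d}\sum\delta_{\alpha/n}$ converge weakly to $(m\cdot\nn)_+\cH|_{\partial P}$. The summands are bounded. For $\cH$-almost every $\tau\in\partial P$, they converge to $|\hat f_m(t(\tau))|^2$ whenever $\alpha/n\to\tau$. These facts imply the claim \cite[Theorem 5.5]{Bi}.
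\end{proof}

The second sum in \eqref{split}, multiplied by $n^{1-d}$, is the total mass of the measure
\[
\mu_n=n^{1-d}\sum_{\beta\in A_n,\ \beta-m\in A_n}V(\beta)\,\delta_{\beta/n}
\]
on $P$. By \eqref{apriori} and Lemma \ref{thin}, every subsequence has a further subsequence along which $\mu_n\to\mu$ weakly and $\Lambda_n\to\Lambda$ vaguely. We work along such a subsequence and identify $\mu$.

\begin{lem}\label{dom}
We have $\mu\le C\Lambda$, and $\mu$ is carried by $D\cup\Gamma$.
\end{lem}

\begin{proof}
For $\gamma\in\Z_+^d$ we have $\|\bar z_j\psi_{\gamma+e_j}\|^2=r_j(\gamma+e_j)$ and $\langle\bar z_j\psi_{\gamma+e_j},\psi_\gamma\rangle=\sqrt{r_j(\gamma)}$. Hence
\[
\big\|\bar z_j\psi_{\gamma+e_j}-\sqrt{r_j(\gamma)}\,\psi_\gamma\big\|^2=r_j(\gamma+e_j)-r_j(\gamma)\le w(\gamma).
\]
Let $z^a\bar z^b$ be a monomial of $f$. Then $z^a\psi_{\beta-m}$ is a bounded multiple of $\psi_{\beta+b}$. Apply the factors of $\bar z^b$ one at a time; each is a bounded operator. We find that $z^a\bar z^b\psi_{\beta-m}$ lies within distance $C\sum_{0\le\gamma\le b}w(\beta+\gamma)^{1/2}$ of a multiple of $\psi_\beta$. So $V(\beta)\le C\sum w(\beta+\gamma)$, where $\gamma$ ranges over a fixed finite subset of $\Z_+^d$. This gives $\mu\le C\Lambda$.

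As there are no outposts, Lemma \ref{thin} applies to $\partial P$ and to $P^\circ\setminus(D\cup\Gamma)$.
\end{proof}

Put $c_j(t)=t^{m/2}\,t_j\,\partial G/\partial t_j$. This is the $m$th Fourier coefficient of $\bar z_j\bar\partial_jf$.

\begin{lem}\label{diffuse}
On $D$ we have $\mu=\sum_{i,j}c_i(t(\tau))\,\overline{c_j(t(\tau))}\,\Phi_{ij}$.
\end{lem}

\begin{proof}
We work near a fixed compact subset of $P^\circ$, on which constants may depend. There the peaks stay away from the coordinate hyperplanes. By Lemma \ref{laplace}, $\rho_j=\log r_j$ is bounded, and $\rho_j(\lfloor n\tau\rfloor)\to\partial_j\Phi(\tau)$ for almost every $\tau$.

Set $\rho_{ij}(\beta)=\rho_j(\beta+e_i)-\rho_j(\beta)$. Then \eqref{cov} reads
\begin{equation}\label{cov2}
\Cov_\beta(t_i,t_j)=r_i(\beta)r_j(\beta)\big(e^{\rho_{ij}(\beta)}-1\big),
\end{equation}
so $|\rho_{ij}|\le Cw$ by \eqref{covw}. Summation by parts shows that
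\[
n^{1-d}\sum_\beta\rho_{ij}(\beta)\,\delta_{\beta/n}\to\Phi_{ij}
\]
as distributions. Since $|\rho_{ij}|\le Cw$, the convergence is also vague, and $|\Phi_{ij}|\le C\Lambda$.

Fix $\tau^0\in D$ and $\eps>0$, and let $t^0=t(\tau^0)$. Let $\beta/n$ lie in a sufficiently small neighbourhood $O$ of $\tau^0$, and let $n$ be large. By Lemma \ref{laplace}, $r_j=t_j^0+O(\eps)$ at all indices within bounded distance of $\beta$. Therefore $h(\beta)/h(\beta-m)=(t^0)^m+O(\eps)$, and by \eqref{cov2}
\[
\Cov_\beta(t_i,t_j)=t_i^0t_j^0\,\rho_{ij}(\beta)+O(\eps w(\beta)).
\]
Next, $2\Var_\beta G=\iint|G(t)-G(t')|^2d\nu_\beta\,d\nu_\beta$. For $t,t'$ near $t^0$ the integrand is $|\nabla G(t^0)\cdot(t-t')|^2+O(\eps|t-t'|^2)$. The remaining pairs have exponentially small measure. Altogether,
\[
V(\beta)=\sum_{i,j}c_i(t^0)\overline{c_j(t^0)}\,\rho_{ij}(\beta)+O(\eps w(\beta))+O(e^{-cn}).
\]
In the limit, $|\mu-\sum c_i(t^0)\overline{c_j(t^0)}\,\Phi_{ij}|\le C\eps\Lambda$ on $O$. After shrinking $O$, we may replace $t^0$ by $t(\tau)$ on $O\cap D$. Cover any compact subset of $D$ by finitely many such sets $O$ and let $\eps\to0$.
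\end{proof}

\section{Spectral gaps}\label{gaps}

\subsection{Setup near the wall}
Let $\tau^0\in\Gamma$. After permuting the coordinates and choosing the labels, we may assume $v_1(\tau^0)>0$. Take open balls $B^\pm$ containing the two peaks, with closures in $(0,\infty)^d$. Choose them so small that, for some $c_0>0$,
\begin{equation}\label{sep}
\log t_1-\log \tilde t_1\ge c_0\qquad\text{for } t\in B^+,\ \tilde t\in B^- .
\end{equation}
Let $T^\pm$ be the closure of $B^\pm\cap\Int T$. A superscript $\pm$ indicates that an object is formed with $T^\pm$ in place of $T$. Lemmas \ref{laplace} and \ref{thin} and the bounds \eqref{covw} apply to $T^\pm$, and $h^\pm(\beta)$ is defined for all $\beta\in\Z^d$.

The function $\Psi=\Phi^+-\Phi^-$ is Lipschitz and vanishes at $\tau^0$. By \eqref{sep} it increases in $\tau_1$ at rate at least $c_0$. Write $\tau=(\tau_1,\tau')$. There is an open box $O=J\times O'\ni\tau^0$, with closure in $P^\circ$, that has two properties:
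\begin{enumerate}[label=(\roman*)]
\item the conclusions of Lemma \ref{laplace} hold with $U=B^+\cup B^-$ on a neighbourhood of $\overline O$;
\item $\Psi$ has opposite strict signs on the two end faces $\partial J\times\overline{O'}$.
\end{enumerate}
We call these data a \emph{chart}. The set $\Sigma=O\cap\{\Psi=0\}$ contains $\tau^0$ and is a Lipschitz graph over $O'$. The balls and the box can be given rational parameters, so countably many such graphs cover $\Gamma$.

On $\Sigma$ we have $M=M^+\cup M^-$. Since there are no outposts, for $\cH$-almost every $\tau\in\Sigma$ each of $M^\pm(\tau)$ is a single point $t^\pm$. We call such $\tau$ \emph{good}; they belong to $\Gamma$. At a good point, $\Phi^\pm$ is differentiable with gradient $\log t^\pm$. Hence $v$ is normal to $\Sigma$ there, and
\begin{equation}\label{area}
d\tau'/v_1=d\cH/|v|\qquad\text{on }\Sigma .
\end{equation}

The competition between the two peaks is measured by the log-odds
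\[
s(\beta)=\log\frac{h^+(\beta)}{h^-(\beta)},\qquad\text{which satisfy}\qquad s(\beta+e_j)-s(\beta)=\log\frac{r_j^+(\beta)}{r_j^-(\beta)} .
\]
These increments are bounded, and they are at least $c_0$ for $j=1$. For $\tau\in\Sigma$ let $\beta^n=(\beta_1^n,\lfloor n\tau'\rfloor)$, where $\beta_1^n$ is the least integer for which $s\ge0$. We define the phase in this chart by
\begin{equation}\label{defxi}
\xi_n(\tau)=s(\beta^n)\in[0,C].
\end{equation}
It does not depend on $f$.

By Lemma \ref{laplace}, $s(\beta)/n\to\Psi(\tilde\tau)$ when $\beta/n\to\tilde\tau$. Since $\Psi$ changes sign at $\tau$, it follows that $\beta^n/n\to\tau$. So if $\tau$ is good, then for each fixed $\gamma\in\Z^d$,
\begin{equation}\label{odds}
\nu^\pm_{\beta^n+\gamma}\to\delta_{t^\pm},\qquad s(\beta^n+\gamma)=\xi_n(\tau)+\gamma\cdot v+o(1).
\end{equation}

\subsection{Summation across the wall}
With $L=L(s(\beta))$, put
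\[
X_n(\beta)=\frac{L(1-L)\,|\E^+_\beta G-\E^-_\beta G|^2}{L\,\E_\beta^+t^{-m}+(1-L)\,\E_\beta^-t^{-m}} .
\]
The denominator is bounded above and below, so $X_n(\beta)\le Ce^{-|s(\beta)|}$.

\begin{lem}\label{two}
For $\beta/n\in O$,
\[
V(\beta)=X_n(\beta)+O\big(w^+(\beta)+w^-(\beta)+e^{-cn}\big).
\]
\end{lem}

\begin{proof}
By (i), $\nu_\beta$ is exponentially close in total variation to $L\nu_\beta^++(1-L)\nu_\beta^-$. Under this mixture the variance of $G$ is
\[
L(1-L)|\E_\beta^+G-\E_\beta^-G|^2+L\Var_\beta^+G+(1-L)\Var_\beta^-G .
\]
The last two terms are bounded by \eqref{covw}. By (i) again, $h=(h^++h^-)(1+O(e^{-cn}))$ at both $\beta$ and $\beta-m$. So $h(\beta-m)/h(\beta)$ equals the denominator of $X_n$ up to a factor $1+O(e^{-cn})$.
\end{proof}

For good $\tau$, replace $\nu_\beta^\pm$ by $\delta_{t^\pm}$ in the definition of $X_n$. With $\ell=m\cdot v$, the result is the following function of $s$:
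\begin{equation}\label{W}
W_\tau(s)=\frac{L(s)-L(s-\ell)}{e^\ell-1}\,\big|\hat f_m(t^+)-e^{\ell/2}\hat f_m(t^-)\big|^2 .
\end{equation}
Here the fraction means $L'(s)$ if $\ell=0$. To check \eqref{W}, multiply the numerator and the denominator of $X_n$ by $(t^+)^m$, and use
\[
\frac{L(s)(1-L(s))}{L(s)+(1-L(s))e^\ell}=\frac{e^{s-\ell}}{(1+e^s)(1+e^{s-\ell})}=\frac{L(s)-L(s-\ell)}{e^\ell-1}.
\]
Define
\[
k_n(\tau)=\frac1{|v|}\times\begin{cases}\displaystyle\int_\R W_\tau(s)\,ds,&\tau\notin\Gr,\\[2mm]
\displaystyle\lambda\sum_{j\in\Z}W_\tau(\xi_n(\tau)+j\lambda),&\tau\in\Gr.\end{cases}
\]
These functions are uniformly bounded on $\Sigma$. The integral of $L(s)-L(s-\ell)$ is $\ell$. In the rational case $\ell\in\lambda\Z$, and if $\ell\neq0$ the sum telescopes to the same value. Thus
\begin{equation}\label{kn}
|v|\,k_n=\begin{cases}\vartheta(\lambda,\xi_n)\,|\hat f_m(t^+)-\hat f_m(t^-)|^2&\text{if $\tau\in\Gr$ and $\ell=0$},\\[1mm]
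\dfrac{\ell}{e^\ell-1}\,|\hat f_m(t^+)-e^{\ell/2}\hat f_m(t^-)|^2&\text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{weyl}
For $\chi\in C_c(O)$,
\[
n^{1-d}\sum_\beta\chi(\beta/n)X_n(\beta)=\int_\Sigma\chi\,k_n\,d\cH+o(1).
\]
\end{lem}

\begin{proof}
For $\beta'\in\Z^{d-1}$ let $Y_n(\beta')=\sum_l\chi((l,\beta')/n)\,X_n(l,\beta')$. Since $s$ increases by at least $c_0$ at each step in $l$, the $Y_n$ are uniformly bounded. For a fixed integer $R\ge1$ and large $n$, the left side of the lemma equals
\[
\int_{O'}R^{1-d}\sum_{\gamma'\in\{0,\dots,R-1\}^{d-1}}Y_n(\lfloor n\tau'\rfloor+\gamma')\,d\tau' ,
\]
because each shift $\gamma'$ gives the same integral.

Let $\tau'$ be the projection of a good point $\tau$. By \eqref{odds}, and because $X_n(\beta^n+(l,\gamma'))\le C_Re^{-c_0|l|}$,
\[
Y_n(\lfloor n\tau'\rfloor+\gamma')=\chi(\tau)\,\widetilde W(\xi_n+\gamma'\cdot v')+o(1),\qquad \widetilde W(\xi)=\sum_{l\in\Z}W_\tau(\xi+lv_1).
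\]
The function $\widetilde W$ is continuous on the circle $\R/v_1\Z$. We average it over $\gamma'$ and let $R\to\infty$. By Weyl's theorem the average converges, uniformly in $\xi$, to the Haar mean of $\widetilde W$ over the coset through $\xi$ of the closed subgroup generated by $v_2,\dots,v_d$.

If $\tau$ is not rational, this subgroup is the whole circle, and the mean is $v_1^{-1}\int W_\tau$. If $\tau$ is rational, the subgroup is $\lambda\Z/v_1\Z$. It has order $v_1/\lambda$, and the mean is $v_1^{-1}\lambda\sum_jW_\tau(\xi+j\lambda)$. In both cases the mean at $\xi=\xi_n$ is $|v|k_n/v_1$.

Now let first $n\to\infty$ and then $R\to\infty$. Bounded convergence and \eqref{area} finish the proof.
\end{proof}

\begin{lem}\label{wall}
Along a further subsequence, $k_n$ converges weak-$*$ in $L^\infty(\Sigma,\cH)$ to a function $k$, and $\mu=k\,\cH$ on $\Sigma$.
\end{lem}

\begin{proof}
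Choose the subsequence so that $k_n\to k$ weak-$*$ and $\Lambda_n^\pm\to\Lambda^\pm$ vaguely. Lemmas \ref{two} and \ref{weyl} give
\[
\big|\mu-k\,\cH|_\Sigma\big|\le C(\Lambda^++\Lambda^-)\qquad\text{on }O .
\]
We have $\cH(\Sigma)<\infty$, and $M^\pm(\tau)$ is a single point for $\cH$-almost every $\tau\in\Sigma$. So $\Lambda^\pm(\Sigma)=0$ by Lemma \ref{thin}.
\end{proof}

\subsection{The phase at smooth peaks}

\begin{lem}\label{smooth}
Let $\tau\in\Sigma\cap\Gr$, and suppose that $Q$ is $C^2$ and strictly plurisubharmonic near the tori $t^\pm$. Then \eqref{defxi} and \eqref{phase} agree modulo $\lambda\Z$ up to $o(1)$.
\end{lem}

\begin{proof}
In the variables $x=\log t$, the Hessian of $g_\tau$ is $(z_i\bar z_j\partial_i\bar\partial_jQ)$. It is positive definite at $t^\pm$, and these points are interior to $T^\pm$ by (i). Laplace's method gives, uniformly for bounded $\beta-n\tau$,
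\[
h^\pm(\beta)=(1+o(1))\Big(\frac{2\pi}n\Big)^{d/2}e^{n\Phi(\tau)}\,(t^\pm)^{\beta-n\tau}\,\Big(\frac{t_1^\pm\cdots t_d^\pm}{\det(\partial_i\bar\partial_jQ)|_{t^\pm}}\Big)^{1/2}.
\]
Hence $s(\beta)-v\cdot\beta$ equals the right side of \eqref{phase} up to $o(1)$. In particular $s$ changes sign within bounded distance of $n\tau$, so $\beta^n-n\tau$ is bounded. Take $\beta=\beta^n$ and note that $v\cdot\beta^n\in\lambda\Z$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{clt}}\label{proof}

Enumerate countably many charts whose graphs cover $\Gamma$. For $\tau\in\Gamma$, define $\xi_n(\tau)$ and $k_n(\tau)$ using the first graph that contains $\tau$. By a diagonal argument, Lemma \ref{wall} holds in all charts along a single subsequence. Together with Lemmas \ref{dom} and \ref{diffuse}, this gives
\begin{equation}\label{mass}
\lim\mu_n(P)=\mu(P)=\int_D\sum_{i,j}c_i\bar c_j\,\Phi_{ij}(d\tau)+\int_\Gamma k\,d\cH
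\end{equation}
along that subsequence.

We first record some integrable bounds. On $\Gamma$ put
\[
\omega=|v|^{-1}\sum_jv_j(t_j^+-t_j^-)\ge0 .
\]

\begin{lem}\label{bounds}
We have $\int_\Gamma\omega\,d\cH<\infty$. For every $f\in C^1(\BB)$,
\begin{equation}\label{ratb}
\frac{1+\lambda}{|v|}\sum_m|\hat f_m(t^+)-\hat f_m(t^-)|^2\le C\|\nabla f\|^2\,\omega\qquad\text{on }\Gr .
\end{equation}
Moreover, $\sigma^2(f)+|\Theta_n(f)|\le C\|\nabla f\|^2$, uniformly in $n$.
\end{lem}

\begin{proof}
Apply \eqref{mass} to the polynomial $\bar z_j$, which has $m=-e_j$ and $G=t_j$. For it, $c_i=\sqrt{t_j}\,\delta_{ij}$. By \eqref{kn}, $k_n=v_j(t_j^+-t_j^-)/|v|$ for all $n$. As $\mu(P)<\infty$, we obtain
\[
\int_Dt_j\,\Phi_{jj}(d\tau)<\infty,\qquad \int_\Gamma\omega\,d\cH<\infty .
\]

Since $(\Phi_{ij})$ is positive semidefinite, $\cB(f)\le C\|\nabla f\|^2\sum_j\int_Dt_j\,\Phi_{jj}(d\tau)$. For the edge term, $\sum|m||\hat f_m|^2\le\sum|m|^2|\hat f_m|^2\le C\|\nabla f\|^2$.

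For the gap term, let $t_j(y)=t_j^-e^{yv_j}$ for $0\le y\le1$. The corresponding tori lie in $\BB$, by convexity of $y\mapsto|t(y)|$. Put $F_m(y)=\hat f_m(t(y))$. The Cauchy--Schwarz inequality, applied to $\int_0^1(e^{-\ell y/2}F_m)'dy$, gives
\[
\frac\ell{e^\ell-1}\,|F_m(1)-e^{\ell/2}F_m(0)|^2\le\int_0^1|F_m'-\tfrac\ell2F_m|^2\,dy .
\]
Here $F_m'-\frac\ell2F_m$ is the $m$th Fourier coefficient of $\sum_jv_j\bar z_j\bar\partial_jf$. So the sum over $m$ is at most
\[
C\|\nabla f\|^2\sum_j\int_0^1v_j^2t_j(y)\,dy=C\|\nabla f\|^2\,|v|\,\omega .
\]

Finally, by Parseval's identity the sum in \eqref{ratb} is at most
\[
C\|\nabla f\|^2\sum_j\Big(\sqrt{t_j^+}-\sqrt{t_j^-}\Big)^2=C\|\nabla f\|^2\sum_j|t_j^+-t_j^-|\tanh\frac{|v_j|}4 .
\]
If $v_j\ne0$ then $\lambda\le|v_j|$, so $(1+\lambda)\tanh(|v_j|/4)\le2|v_j|$. This proves \eqref{ratb}. Since $L'$ is unimodal with integral $1$ and maximum $1/4$, we have $0\le\vartheta\le1+\lambda$. The bound on $\Theta_n$ follows.
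\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be a polynomial of frequency $m$. On the part of $\Gamma$ where the second line of \eqref{kn} applies, $k_n=k$ for all $n$. On the rest, $0\le k_n\le C\omega$ by \eqref{ratb}. The weak-$*$ convergence in each chart therefore implies $\int_\Gamma k_n\,d\cH\to\int_\Gamma k\,d\cH$. By \eqref{split}, Lemma \ref{edge} and \eqref{mass},
\[
n^{1-d}\Var_nf=\int_{\partial P}(m\cdot\nn)_+|\hat f_m|^2d\cH+\int_D\sum_{i,j}c_i\bar c_j\,\Phi_{ij}(d\tau)+\int_\Gamma k_n\,d\cH+o(1).
\]
We have proved this along some subsequence of an arbitrary subsequence. The functions $k_n$ do not depend on the subsequence, so it holds for the whole sequence.

For a real polynomial we sum over its frequencies, using Lemma \ref{sum}. The first terms add up to $\cE(f)$, since $|\hat f_{-m}|=|\hat f_m|$. The second terms add up to $\cB(f)$, by Parseval's identity. By \eqref{kn}, the third terms add up to $\cG(f)+\Theta_n(f)$. This proves \eqref{exp} for real polynomials.

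Both $n^{1-d}\Var_n$ and $\sigma^2+\Theta_n$ are quadratic forms. They are bounded by $C\|\nabla f\|^2$ uniformly in $n$, by \eqref{apriori} and Lemma \ref{bounds}. Since polynomials are dense in $C^1(\BB)$, \eqref{exp} holds for all real $f\in C^1$.

Lastly, replace \eqref{defxi} by \eqref{phase} wherever Lemma \ref{smooth} applies. This changes $\Theta_n(f)$ by $o(1)$, by \eqref{ratb} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
We may assume that $f$ has compact support. It suffices to consider a subsequence along which $n^{1-d}\Var_nf$ converges. If the limit is $0$, we use Chebyshev's inequality.

Otherwise we use \cite[Theorem 1]{So}. It applies to determinantal processes with Hermitian kernels and to a fixed bounded, compactly supported $f$. It states that $\fluct_nf/\sqrt{\Var_nf}$ converges in distribution to $N(0,1)$, provided that $\Var_nf\to\infty$ and $\E\sum_k|f(z^{(k)})|=O((\Var_nf)^\delta)$ for some $\delta>0$. Here $\Var_nf\asymp n^{d-1}$ and $N\asymp n^d$, so $\delta=2$ will do. The claim now follows from \eqref{exp}.
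\end{proof}

\section{Generic potentials}\label{gen}

We now prove Theorem \ref{generic}. Let $p=\dim\cU$ and
\[
\Phi(\tau,u)=\max_{t\in T}\big(\tau\cdot\log t-q(t)-u(t)\big).
\]
This function is finite and convex on $P\times\cU$. A peak $t$ for $(\tau,u)$ gives a subgradient in $u$ whose components along the linear coefficients are $-t$. If $\tau\in P^\circ$, it gives a joint subgradient with $\tau$-component $\log t$.

\begin{proof}[Proof of Theorem \ref{generic}]
For fixed $\tau\in\partial P$, the function $\Phi(\tau,\cdot)$ is differentiable at almost every $u$, and at such $u$ there is only one peak. By Fubini's theorem, for almost every $u$ the peak is unique at $\cH$-almost every $\tau\in\partial P$.

By strict convexity of the exponential, three distinct points of the form $(\log t,-t)$ are never collinear. So if $(\tau,u)\in P^\circ\times\cU$ has three peaks, the subdifferential of $\Phi$ there has dimension at least $2$. For a convex function of $d+p$ variables, the set of such points has $\sigma$-finite Hausdorff measure of dimension $d+p-2$ \cite{AAC}. It is therefore null in dimension $d+p-1$. By Eilenberg's inequality \cite[2.10.25]{Fe}, its slice over almost every $u$ is $\cH$-null. This proves the first assertion.

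Now let $Q$ be smooth and put $\varphi(x)=q(e^x)+u(e^x)$ for $x\in\R^d$. Suppose that $\tau\in\Gr$. Since $d\ge2$, there is $m\in\Z^d\setminus\{0\}$ with $m\cdot v=0$. The pair $x^\pm=\log t^\pm$ then lies on the $(2d-1)$-dimensional manifold
\[
\{(x^+,x^-):x^+\ne x^-,\ m\cdot(x^+-x^-)=0\}.
\]
We have $\tau=\nabla\varphi(x^-)$, and the pair solves the $d+1$ equations
\[
\nabla\varphi(x^+)-\nabla\varphi(x^-)=0,\qquad \varphi(x^+)-\varphi(x^-)-\nabla\varphi(x^-)\cdot(x^+-x^-)=0 .
\]
A cubic polynomial can have arbitrary values and gradients at two distinct points. So the left sides, as functions of $u$, form a submersion onto $\R^{d+1}$. By the parametric transversality theorem, for almost every $u$ the solutions form a possibly empty smooth manifold of dimension $d-2$. Its image under $(x^+,x^-)\mapsto\nabla\varphi(x^-)$ is $\cH$-null. A union over $m$ gives $\cH(\Gr)=0$. The last assertion now follows from Corollary \ref{clt}.
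\end{proof}

\end{document}
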